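\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\rE{{\rm E}}
\newcommand\rH{{\rm H}}
\newcommand\rL{{\rm L}}
\newcommand\rR{{\rm R}}
\newcommand\fin{{\rm fin}}
\newcommand\spe{{\rm sp}}
\newcommand\tmod{\text{-}{\rm mod}}
\newcommand\HVec{{\rm HVec}}
\DeclareMathOperator{\Ext}{Ext}
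\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}

\title{Homogeneous vector bundles over abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every abelian scheme $A$ over an arbitrary scheme $S$, we attach
a commutative flat affine $S$-group scheme $H_A$ whose
representations on vector bundles are equivalent to the homogeneous
vector bundles over $A$. The equivalence preserves all extension
groups. When $S$ is locally noetherian, $H_A$ is the kernel of
an extension of $A$ which is universal among all extensions by flat
affine group schemes. Over a field, these results are due to Brion.
The main new ingredient is a flatness theorem for the formal
completion of the dual abelian scheme along a family of
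multisections. We also classify the extensions of $A$ for which
the comparison of cohomology holds, and show that all fibers of the
universal extension are universal exactly when $\dim S \leq 1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Let $A$ be an abelian scheme over a scheme $S$, and $B$ its dual.
We call a vector bundle over $A$ \emph{homogeneous} if its
restriction to each geometric fiber is isomorphic to all of its
translates, and write $\HVec_A$ for the category of these bundles.
Over an algebraically closed field, this category was described
by Miyanishi \cite{Miy} and Mukai \cite{Mu78, Mu81}, and its Tannaka
group was computed by Langer \cite[\S 6]{Langer}. Over any field,
Brion constructed a universal extension of $A$ by an affine group
scheme,
\begin{equation}\label{eqn:iuniv}
0 \longrightarrow H_A \longrightarrow G_A
\longrightarrow A \longrightarrow 0.
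\end{equation}
He proved that $V \mapsto G_A \times^{H_A} V$ is an equivalence
\begin{equation}\label{eqn:iequiv}
\cL_A : H_A\tmod \stackrel{\simeq}{\longrightarrow} \HVec_A,
\end{equation}
and that it gives isomorphisms
\begin{equation}\label{eqn:iext}
\Ext^i_{H_A}(V,W) \stackrel{\simeq}{\longrightarrow}
\Ext^i_A(\cL_A(V),\cL_A(W)) \qquad (i \geq 0)
\end{equation}
(see \cite[Thms.~2.4, 2.9, 2.12]{Brion}).

The purpose of this paper is to remove the hypothesis on the base.
For \emph{every abelian scheme over every scheme}, we construct
an extension (\ref{eqn:iuniv}), with $H_A$ flat and affine over $S$,
for which (\ref{eqn:iequiv}) and (\ref{eqn:iext}) hold
(Theorem \ref{thm:main}). In particular, $S$ need not be reduced,
separated or noetherian, and $A$ need not be projective.
If $S$ is locally noetherian, then $G_A$ maps uniquely to every
extension of $A$ by a flat affine group scheme, commutative or not.
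For other bases, we prove this last property only for extensions
of finite presentation.

Over a field, a homogeneous bundle comes with a natural extension
of $A$, formed by the automorphisms that lift translations.
In a family this group is not flat in general; consider
$\cO_A \oplus L$, where $L$ is a nontrivial line bundle which
specializes to $\cO_A$. So we work on the dual side, and obtain
$H_A$ as the Cartier dual of the formal completion of $B$ along
a union $\Phi$ of finite subschemes. Over a field, $\Phi$ consists
of all closed points. This choice cannot be made fiber by fiber:
over a noetherian base of dimension at least $2$, no extension
of $A$ is universal on every fiber (Proposition \ref{prop:base}).
Nor can one take the subgroup generated by a given set of sections,
since the completion may then lack the flatness property needed
for Cartier duality (Example \ref{ex:planes}).

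The central result, Theorem \ref{thm:coflat}, provides this property.
It says that a union of multisections has it as soon as it is stable
under a certain correspondence from $B^g$ to $B$, where $g$ is
the relative dimension. We build the correspondence on the moduli
spaces of polarized abelian varieties over $\bZ$, by means of
a Bertini theorem. We then show that it does not depend on the
polarization, so that it is defined for all abelian schemes.
As a complement, over a locally noetherian base we classify all
extensions of $A$ whose kernel computes the cohomology of the
associated sheaves (Theorem \ref{thm:class}).

We now mention related work. The representation theory of affine
extensions of an abelian variety over a field is developed further
in \cite{RAF}. Over Dedekind bases, fundamental group schemes
classifying finite torsors are studied in \cite{Gasbarri, Antei, HS};
these do not account for line bundles of infinite order.
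Our definition of $G_A$ imitates the duality of $1$-motives of Deligne
\cite[\S 10.2]{Deligne} and its generalization by Laumon
\cite{Laumon}. Cartier duality for ind-finite group schemes over
a ring is due to Arinkin and Mundinger \cite{AM}, following an idea
of Drinfeld. We borrow their word ``coflat'', and the first part
of Proposition \ref{prop:dual} is a twisted form of their construction.
Over an affine base, finite flat multisections of a projective family
through a given finite subscheme were constructed by Gabber, Liu and
Lorenzini \cite{GLL}. Lemma \ref{lem:bertini} is a variant of their
avoidance lemma for quasi-projective bases, proved by a dimension
count like that of Kresch and Vistoli \cite{KV}.

\medskip

\noindent
{\bf Notation and conventions}.
Abelian schemes have constant relative dimension $g \geq 1$;
we refer to \cite[Ch.~I]{FC} for their basic properties. Products
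are taken over the base, $0$ denotes a zero section, and $\omega$
is the sheaf of relative $g$-forms on $B$. Geometric points take
values in arbitrary algebraically closed fields. The support of
a quasi-coherent sheaf is the set of points where its stalk is nonzero.

Let $H$ be a flat affine $S$-group scheme, with coordinate algebra
$\cO(H)$. An \emph{$H$-module} is a quasi-coherent $\cO(H)$-comodule
on $S$. Those that are locally free of finite rank form the category
$H\tmod$. We write $\rH^i(H,W)$ for the hypercohomology on $S$ of
the Hochschild complex $W \otimes \cO(H)^{\otimes \bullet}$, and set
$\Ext^i_H(V,W) := \rH^i(H,V^{\vee} \otimes W)$ for $V \in H\tmod$.
When $S$ is affine, these are the extension groups in the abelian
category of $H$-modules (see \cite[I.4.2, I.4.4, I.4.16]{Jantzen}).

\section{Ind-finite subsets of abelian schemes}
\label{sec:subsets}

In this section, $B$ denotes an arbitrary abelian scheme over $S$.

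\subsection{Admissible subsets}
\label{subsec:adm}

For a subset $\Psi \subset B$ and an $S$-scheme $T$, let $\Psi_T$
be the preimage of $\Psi$ in $B_T$, and $\Psi(T)$ the set of those
$b \in B(T)$ with set-theoretic image in $\Psi$. If $\Psi$ is closed
and $S$ is noetherian, this functor is the formal completion of $B$
along $\Psi$. We call $\Psi$ a \emph{subgroup} if each $\Psi(T)$ is
a subgroup of $B(T)$; it suffices to check this on geometric points.

A \emph{test ring} is a valuation ring $V$ with algebraically closed
fraction field $K$, together with a morphism $\Spec V \to S$.
Its residue field $k$ is algebraically closed, and there is
a specialization map $\spe : B(K) = B(V) \to B(k)$.
We say that $\Psi$ is \emph{admissible} if:

\begin{enumerate}
\item[(A1)] Every point of $\Psi$ is closed in its fiber.
Equivalently, $\Psi(K) = \Psi(K')$ for every extension $K'/K$ of
algebraically closed fields over $S$.
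\item[(A2)] $\spe(\Psi(K)) = \Psi(k)$ for every test ring.
\end{enumerate}

An admissible subset is stable under specialization. Admissibility
is local on $S$, and is preserved by unions and by base change.
It may be checked after a finite surjective base change, since test
rings lift along finite surjective morphisms. If $\Psi$, $\Psi'$
are admissible, then so is their difference $\Psi - \Psi'$: by (A1),
its set of $K$-points is $\Psi(K) - \Psi'(K)$ for any algebraically
closed $K$.

Let $B^{\fin}$ be the union of the closed subschemes of $B$ that are
finite over $S$. Its formation commutes with finite base change.
It contains every admissible subset, because the closure of a point
of such a subset is proper with finite fibers.

\begin{lemma}\label{lem:supp}
Let $N$ be a quasi-coherent sheaf on $B$, flat over $S$, whose
support $\Psi$ satisfies {\rm (A1)}. If $\Psi_s = \Supp N_s$ for
all $s \in S$, where $N_s$ is the restriction of $N$ to $B_s$,
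then $\Psi$ is admissible.
\end{lemma}

\begin{proof}
By faithful flatness, $\Psi_F = \Supp N_F$ for every field $F$
over $S$. Consider a test ring $V$. Since supports are stable under
specialization, we have $\spe(\Psi(K)) \subset \Psi(k)$.
Let $b_0 \in \Psi(k)$. The stalk of $N_V$ at $b_0$ is nonzero and
flat over $V$, so it stays nonzero after tensoring with $K$.
Thus $b_0$ has a generization $b \in \Supp N_K = \Psi_K$.
By (A1), $b$ is a $K$-point, and then $\spe(b) = b_0$.
\end{proof}

The condition on fibers holds by Nakayama's lemma when $N$ is of
finite type. In particular, if $Z$ is finite and flat over $S$, then
the image of any $S$-morphism $Z \to B$ is admissible.

\subsection{Hypersurfaces and frames}
\label{subsec:frames}

By a \emph{hypersurface}, we mean the zero scheme of a section of
a line bundle. If the intersection of $g$ hypersurfaces of $B$ has
finite fibers, then it is finite and flat over $S$. Indeed, the local
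equations form regular sequences on the fibers of $B$
(see \cite[IV.11.3.8]{EGA}).

\begin{lemma}\label{lem:bertini}
Let $T$ be a quasi-projective $\bZ$-scheme, $X \to T$ a projective
morphism, and $Z \subset X$ a closed subscheme, finite over $T$.
Let $P$ be a $T$-scheme of finite type, and $Y \subset X_P$ a closed
subscheme whose fibers over $P$ have dimension at most $e$, where
$e \geq 1$. After a finite flat surjective base change of $T$, there
is a hypersurface $D \subset X$ containing $Z$ such that the fibers of
$Y \cap D_P \to P$ have dimension at most $e-1$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\bP^m_T$, and let $\ell$ bound the degrees of
the fibers of $Z$. Choose $n \geq \dim P + \ell$ so large that the
sheaf on $T$ of forms of degree $n$ maps onto the direct image
of $\cO_Z(n)$. Let $\cK$ be the kernel. At any geometric point of $T$,
the image of the fiber of $\cK$ in the space of forms has codimension
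at most $\ell$. Choose a line bundle $L$ on $T$ and sections
$s_1,\ldots,s_r$ generating $\cK \otimes L$. Each point $c$ of
$\bA^r_{\bZ}$ defines a hypersurface $D_c \supset Z$, with equation
$\sum c_i s_i$.

Let $\Sigma \subset P \times_{\bZ} \bA^r_{\bZ}$ be the locus of those
$(y,c)$ with $\dim(Y_y \cap D_c) \geq e$. It is closed, by
semicontinuity. Its fiber at a geometric point $y$ of $P$ is the union
of the linear subspaces $\{ c \mid C \subset D_c \}$, where $C$ runs
over the reduced $e$-dimensional components of $Y_y$. As $\dim C > 0$,
there are two linear forms whose ratio is not constant on $C$.
So the forms of degree $n$ restrict on $C$ to a space of dimension
at least $n+1$, and the above subspaces have codimension at least
$n+1-\ell$. Hence
\[ \dim \Sigma \leq \dim P + r - (n+1-\ell) \leq r-1. \]
Since all schemes are of finite type over $\bZ$, the closure of the
image of $\Sigma$ in $\bA^r_{\bZ}$ also has dimension at most $r-1$.
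Its complement therefore maps onto $\Spec \bZ$. By Skolem's theorem,
any open subscheme of $\bA^r_{\bZ}$ with this property has a point $c$
with values in the ring of integers $O$ of some number field
(this is a special case of \cite[Thm.~1.7]{MB}).
The hypersurface $D_c$ over $T \otimes_{\bZ} O$ is as required.
\end{proof}

A \emph{frame} of $B$ is a sequence of hypersurfaces $D_1,\ldots,D_g$
containing the zero section, such that
$(x_1 + D_1) \cap \cdots \cap (x_g + D_g)$
is finite for every geometric point $(x_1,\ldots,x_g)$ of $B^g$.

\begin{proposition}\label{prop:frame}
Assume that $S$ is quasi-projective over $\bZ$ and that $B$ is
projective over $S$.
\begin{enumerate}
\item[{\rm (i)}] $B^{\fin}$ is admissible.
\item[{\rm (ii)}] $B$ has a frame after a finite flat surjective
base change.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Z \subset B$ be closed and finite over $S$. Apply Lemma
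\ref{lem:bertini} $g$ times, taking for $P$ the base and for $Y$ the
intersection of the hypersurfaces already found. We obtain a finite
flat cover $S' \to S$ and $g$ hypersurfaces of $B_{S'}$ containing
$Z_{S'}$, with finite intersection $Z'$. Then $Z'$ is finite and
flat over $S$. Its image in $B$ is admissible and contains $Z$.
So $B^{\fin}$ is a union of admissible subsets.

(ii) Let $0 \leq j < g$. Suppose given $D_1,\ldots,D_j$ containing
the zero section, such that all intersections
$\bigcap_{i \leq j} (x_i + D_i)$ have dimension at most $g-j$.
These intersections form a family over $P = B^j$. After base change,
Lemma \ref{lem:bertini} gives a hypersurface $D_{j+1}$ containing
the zero section and meeting each of them in dimension at most
$g-j-1$. The family is stable under translations, so every translate
of $D_{j+1}$ meets them in dimension at most $g-j-1$ too.
We conclude by induction.
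\end{proof}

\subsection{A universal correspondence}
\label{subsec:corr}

We will use two standard facts. First, for projective abelian schemes
over a noetherian base, the scheme of homomorphisms is a disjoint
union of finite schemes over the base. Indeed, fixing the Hilbert
polynomial of the graph gives pieces of finite type; these are
unramified by rigidity, and proper by the N\'eron extension property.
Among the homomorphisms to the dual, the polarizations of a given
degree form an open and closed subscheme.

Second, over a normal integral base, every polarization of the generic
fiber extends. This follows from \cite[I.2.7]{FC}; for a non-noetherian
normal domain, one descends first to a finitely generated normal subring.

Let $\cA_{g,d}$ be the moduli stack of abelian schemes of dimension
$g$ with a polarization of degree $d^2$. It is a separated
Deligne--Mumford stack of finite type over $\bZ$.

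\begin{lemma}\label{lem:moduli}
There is a finite surjective morphism $M_d \to \cA_{g,d}$, where $M_d$
is a quasi-projective $\bZ$-scheme, such that the universal abelian
scheme $\cB_d \to M_d$ has a frame.
\end{lemma}

\begin{proof}
By \cite[16.6]{LMB}, there is a finite surjective morphism from
a scheme $M$ to $\cA_{g,d}$; we may take $M$ normal. Let $\cB$ be
the universal abelian scheme over $M$. By Zarhin's trick
\cite[16.12]{Milne}, $(\cB \times \widehat{\cB})^4$ has a principal
polarization at the generic points, hence over $M$. This defines
a morphism from $M$ to the coarse space of $\cA_{8g,1}$, which is
quasi-projective over $\bZ$ by \cite[V.2.3]{FC}. An abelian variety
has only countably many direct factors, each with countably many
polarizations. So the fibers of this morphism have countably many
points over any algebraically closed field, and are therefore finite.
The morphism is separated, hence quasi-affine, and $M$ is
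quasi-projective. Now apply Proposition \ref{prop:frame} (ii).
\end{proof}

We fix such an $M_d$, and a frame of $\cB_d$, for each $d \geq 1$.

\begin{proposition}\label{prop:omega}
One can attach to every abelian scheme $B \to S$ of relative dimension
$g$ a subset $\Omega_B \subset B^g \times B$, compatibly with
isomorphisms and base change, so that:
\begin{enumerate}
\item[{\rm (i)}] $\Omega_B$ is an admissible subset of the abelian
scheme $B^g \times B \to B^g$.
\item[{\rm (ii)}] If $B$ is a pullback of some $\cB_d$, with induced
frame $D_1,\ldots,D_g$, then $\Omega_B$ contains every geometric
point $(x_1,\ldots,x_g,y)$ with $y \in \bigcap_j (x_j + D_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega_d \subset \cB_d^g \times \cB_d$ be the union of the closed
subschemes that are finite over $\cB_d^g$. It is admissible by
Proposition \ref{prop:frame} (i). It contains the closed subset
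described in (ii), by the definition of a frame.

Given $d,d'$, let $I$ be the scheme over $M_d \times_{\bZ} M_{d'}$
which classifies the isomorphisms between the pullbacks of $\cB_d$
and $\cB_{d'}$, \emph{disregarding the polarizations}. We have
\[ I = {\rm Pol} \times_{\cA_{g,d'}} M_{d'}, \]
where ${\rm Pol}$ is the $M_d$-scheme of polarizations of $\cB_d$
of degree $d'^2$. So every connected component $J$ of $I$ is finite
over $M_d$ and, by symmetry, over $M_{d'}$. Let $\cB_J$ be the common
pullback of $\cB_d$ and $\cB_{d'}$. The preimages of $\Omega_d$ and
of $\Omega_{d'}$ in $\cB_J^g \times \cB_J$ are equal: each is the
union of the closed subschemes that are finite over $\cB_J^g$.

An abelian variety $X$ of dimension $g$ over an algebraically closed
field $K$ is a pullback of some $\cB_d$. By the preceding paragraph,
the subset of $X(K)^{g+1}$ defined by $\Omega_d$ is independent of all
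choices. In particular, membership in it is preserved and reflected by
isomorphisms and by extensions of algebraically closed fields.
Applied to the geometric fibers of $B$, this defines a subset
$\Omega_B$, compatible with base change. It equals $\Omega_d$
for $B = \cB_d$, whence (ii).

To prove (i), we may assume that $S$ is the spectrum of a test ring.
Then $B$ has a polarization, and the morphism $S \to \cA_{g,d}$ lifts
to $M_d$. So $\Omega_B$ is a pullback of $\Omega_d$, and is admissible.
\end{proof}

For an admissible subset $\Psi \subset B$, let $\Omega(\Psi) \subset B$
be the image of $\Omega_B \cap (\Psi^g \times B)$ under the last
projection. We say that $\Psi$ is \emph{saturated} if
$\Omega(\Psi) \subset \Psi$.

\begin{lemma}\label{lem:sat}
Every admissible subset $\Psi$ lies in a smallest saturated admissible
subgroup $\langle \Psi \rangle$. The formations of $\Omega(\Psi)$ and
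$\langle \Psi \rangle$ commute with base change.
\end{lemma}

\begin{proof}
By (A1) for $\Psi$, we have, for $K$ algebraically closed,
\[ \Omega(\Psi)(K) = \{ y \in B(K) \mid (x,y) \in \Omega_B(K)
\text{ for some } x \in \Psi(K)^g \}. \]
This shows the compatibility of $\Omega(\Psi)$ with base change.
By (A1) for $\Psi$ and $\Omega_B$, the displayed set does not change
when $K$ is extended. Consider a test ring $V$. Clearly $\spe$ maps
$\Omega(\Psi)(K)$ into $\Omega(\Psi)(k)$. Conversely, let
$(x_0,y_0) \in \Omega_B(k)$ with $x_0 \in \Psi(k)^g$. Lift $x_0$ to
$x \in \Psi(K)^g$. Through $x$, the ring $V$ becomes a test ring over
$B^g$, so $y_0$ lifts to some $y$ with $(x,y) \in \Omega_B(K)$.
Hence $\Omega(\Psi)$ is admissible.

Now $\langle \Psi \rangle$ is the union of the increasing sequence
defined by $\Psi_0 := \Psi \cup 0(S)$ and
$\Psi_{n+1} := (\Psi_n - \Psi_n) \cup \Omega(\Psi_n)$.
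\end{proof}

\subsection{Coflatness}
\label{subsec:coflat}

Assume that $S = \Spec R$. For a subset $\Psi \subset B$, let
$\cZ(\Psi)$ be the set of closed subschemes of $B$ that are finite
and finitely presented over $R$, with underlying set in $\Psi$.
Taking products of ideals shows that $\cZ(\Psi)$ is filtered.
We call $\Psi$ \emph{ind-finite} if it is the union of these
subschemes. When $R$ is noetherian, every admissible subset is
ind-finite.

Let $\Psi$ be ind-finite, and $T$ an affine $S$-scheme. Every element
of $\Psi(T)$ factors through some $Z \in \cZ(\Psi)$. This holds
set-theoretically by compactness of the constructible topology of $T$,
and then scheme-theoretically after raising the ideal of $Z$ to
a power. In particular, the $Z_{R'}$ are cofinal in $\cZ(\Psi_{R'})$
for any $R$-algebra $R'$. For an $R$-module $Q$, set
\[ \rE^i_{\Psi}(Q) :=
\varinjlim_{Z \in \cZ(\Psi)} \Ext^i_R(\cO(Z),Q). \]
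These are the right derived functors of $\rE^0_{\Psi}$.
We say that $\Psi$ is \emph{coflat} if it is ind-finite and
$\rE^0_{\Psi}$ is exact. By the above remarks, this property is
preserved by base change and by filtered unions. Over a general base,
``coflat'' means coflat over each affine open subscheme.

Suppose that $R$ is noetherian. Grothendieck duality for the smooth
proper morphism $B \to S$ gives natural isomorphisms of $\cO(Z)$-modules
\begin{equation}\label{eqn:duality}
\Ext^i_R(\cO(Z),Q) \simeq \Ext^{g+i}_B(\cO_Z, \omega \otimes_R Q)
\qquad (i \in \bZ).
\end{equation}
In the limit, we obtain cohomology with supports in $\Psi$
(see \cite[Exp.~II]{SGA2}):
\begin{equation}\label{eqn:local}
\rE^i_{\Psi}(Q) \simeq \rH^{g+i}_{\Psi}(B, \omega \otimes_R Q).
\end{equation}
Let $R'$ be a noetherian $R$-algebra. Since $B_{R'} \to B$ is affine,
(\ref{eqn:local}) implies
\begin{equation}\label{eqn:indep}
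\rE^i_{\Psi}(Q') \simeq \rE^i_{\Psi_{R'}}(Q')
\quad \text{for every $R'$-module $Q'$.}
\end{equation}

\begin{theorem}\label{thm:coflat}
If $S$ is locally noetherian, then every saturated admissible subset
$\Psi \subset B$ is coflat.
\end{theorem}

\begin{proof}
We may assume that $S = \Spec R$. The hypotheses on $\Psi$ are
preserved by base change.

Suppose first that $R$ is a normal domain and that $B$ is a pullback
of some $\cB_d$, with induced frame $D_1,\ldots,D_g$. We claim that
the subschemes which are flat over $R$ are cofinal in $\cZ(\Psi)$.
Their coordinate rings are projective $R$-modules, so the claim
implies coflatness.

Let $Z \in \cZ(\Psi)$. By (A2), every point of $\Psi$ is a
specialization of a point of $\Psi$ in the generic fiber. So $Z$ is
covered, as a set, by integral subschemes
$Y_1,\ldots,Y_n \in \cZ(\Psi)$ which dominate $S$. Let
$y_i \in B(Y_i)$ be the tautological point, and consider the
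hypersurface $y_i + D_j$ of $B_{Y_i}$. The morphism $B_{Y_i} \to B$
is a finite surjection of integral schemes with normal target.
So the norm of the section defining $y_i + D_j$ is defined, and its zero
set is the image of $y_i + D_j$ (see \cite[II.6.5]{EGA}).
Multiplying these norms over $i$, we get a hypersurface
$\Delta_j \subset B$ with underlying set $Y + D_j$, where
$Y := \bigcup_i Y_i$. It contains $Y$, since $D_j$ contains the zero
section. Over a geometric point $\Spec K \to S$, we have an equality
of sets
\[ \Delta_1 \cap \cdots \cap \Delta_g =
\bigcup_{x \in Y(K)^g} (x_1 + D_1) \cap \cdots \cap (x_g + D_g). \]
The right-hand side is finite. It lies in $\Psi_K$ by Proposition
\ref{prop:omega} (ii), as $\Psi$ is saturated. Thus
$m\Delta_1 \cap \cdots \cap m\Delta_g$ is a flat member of $\cZ(\Psi)$
for all $m \geq 1$. It contains $Z$ for large $m$, which proves
the claim.

Now let $R$ be any noetherian ring. The functors $\rE^i := \rE^i_{\Psi}$
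commute with flat base change, so we may assume that $R$ is complete
local. They also commute with filtered direct limits. If $\Psi$ is
not coflat, there is therefore a prime ideal ${\mathfrak p}$ such that
$\rE^i(R/{\mathfrak p}) \neq 0$ for some $i > 0$. Choose
${\mathfrak p}$ maximal with this property. By (\ref{eqn:indep}),
we may replace $R$ with $R/{\mathfrak p}$. Then $R$ is a complete local
domain, $\rE^i(R) \neq 0$, and $\rE^i$ vanishes on finitely generated
torsion modules.

The integral closure of $R$ in any finite extension of its fraction
field is finite over $R$. Over the normalization $R_1$ of $R$, choose
a polarization of $B$, of degree $d^2$. Let $\Spec R'$ be the
normalization of a component of $\Spec R_1 \times_{\cA_{g,d}} M_d$
dominating $\Spec R_1$. Then $R'$ is a normal domain, finite over $R$,
and $B_{R'}$ is a pullback of $\cB_d$. By the first part of the proof
and (\ref{eqn:indep}), we have $\rE^i(R') = 0$. As $R'$ is
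a torsion-free $R$-module of finite type, there is an exact sequence
\[ 0 \longrightarrow R' \longrightarrow R^r
\longrightarrow Q \longrightarrow 0 \]
with $r \geq 1$ and $Q$ torsion. Hence $\rE^i(R) = 0$, a contradiction.
\end{proof}

\begin{example}\label{ex:planes}
An admissible subgroup need not be coflat. Let $X$ be a complex abelian
surface, $R := \cO_{X,0}$, $B := X_R$, and let $x \in B(R)$ be the
tautological point. The union $\Psi$ of the sections $nx$, for
$n \in \bZ$, is an admissible subgroup. Two distinct such sections
meet only in a closed point $o$, where $B$ is regular of dimension $4$.
If $Y$, $Y'$ are finite unions of these sections with
$Y \cap Y' = \{o\}$, then the Mayer--Vietoris sequence with coefficients
in $\omega$ reads
\[ 0 \to \rH^3_Y \oplus \rH^3_{Y'} \to \rH^3_{Y \cup Y'}
\to \rH^4_{o} \to \rH^4_Y \oplus \rH^4_{Y'}. \]
When $Y$, $Y'$ are single sections, the last term vanishes, so
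$\rH^3_{Y \cup Y'} \neq 0$. The sequence also shows that $\rH^3_Y$
injects when further sections are added to $Y$.
Thus $\rE^1_{\Psi}(R) \neq 0$.
\end{example}

\section{Affine extensions}
\label{sec:ext}

From now on, $B$ is the dual of $A$.

\subsection{Acyclic extensions}
\label{subsec:acyclic}

An \emph{affine extension} of $A$ is an $S$-group scheme $G$ with an
affine, faithfully flat homomorphism $f : G \to A$. Morphisms of
extensions are homomorphisms over $A$. The kernel $H$ of $f$ is flat
and affine over $S$, and $f$ is an $H$-torsor for the fpqc topology.
Let $q : G \to S$ be the structure map. For an $H$-module $V$, the
sheaf $q^*V$ descends to the associated sheaf $\cL(V)$ on $A$. This
defines an exact and faithful tensor functor $\cL$, commuting with
direct limits and base change. We have
\begin{equation}\label{eqn:assoc}
\rL 0^* \cL(V) = V, \qquad \cL(\cO(H)) = f_* \cO_G.
\end{equation}
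If $V \in H\tmod$, then $\cL(V)$ is a $G$-linearized vector bundle.
It is homogeneous, since every geometric point of $A$ lifts to $G$
after a field extension, and isomorphism of vector bundles on an
abelian variety may be tested after a field extension.
For another extension $G'$, we use the notation $f', H', \cL'$.

We call $G$ \emph{acyclic} if $\cO_S \to \rR q_* \cO_G$ is an
isomorphism. Since $q$ is flat, quasi-compact and separated, this
property is preserved by base change. By the projection formula, it
implies that $\rR q_* q^* W = W$ for all quasi-coherent $W$;
so $q^*$ is fully faithful on quasi-coherent sheaves.

We say that an acyclic extension $G$ \emph{trivializes} a quasi-coherent
sheaf $E$ on $A$ if $f^*E \simeq q^*W$ for some quasi-coherent $W$.
This means that $q^* q_* f^*E \to f^*E$ is an isomorphism, which is
a local condition on $S$.

\begin{lemma}\label{lem:acyclic}
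Let $G$ be an acyclic extension.
\begin{enumerate}
\item[{\rm (i)}] The natural map $\rH^i(H,V) \to \rH^i(A,\cL(V))$
is an isomorphism for all $H$-modules $V$ and all $i \geq 0$.
\item[{\rm (ii)}] $\cL$ is fully faithful, and its essential image
consists of the sheaves trivialized by $G$.
\item[{\rm (iii)}] If $G'$ is an affine extension and $G$ trivializes
$f'_* \cO_{G'}$, then there is a unique morphism of extensions
$G \to G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The \v{C}ech nerve of $f$ is $G \times H^{\bullet}$, and it
projects to the nerve $H^{\bullet}$ of $H$. By faithfully flat descent,
$\cL(V)$ is resolved by the direct images on $A$ of the pullbacks of
$V$ to the $G \times H^n$. By acyclicity, the derived direct image
on $S$ of the $n$th term is $V \otimes \cO(H)^{\otimes n}$. So the
Hochschild complex maps isomorphically to the derived direct image
of $\cL(V)$.

(ii) The functor $q^*$ is fully faithful, and remains so after base
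change to $H$ and to $H \times H$. Hence descent data on $q^*W$
relative to $f$ correspond bijectively to $H$-module structures on $W$,
and likewise for morphisms.

(iii) The algebra $f^* f'_* \cO_{G'}$ is the pullback of
a quasi-coherent algebra on $S$, by full faithfulness of $q^*$.
So $G \times_A G' \simeq G \times Y$ over $G$, for some $Y$ affine
over $S$. The pair of neutral elements gives a point of $Y(S)$,
hence a section of $G \times Y \to G$. This is an $A$-morphism
$\varphi : G \to G'$ preserving neutral elements. By acyclicity, every
$S$-morphism from $G$ or $G \times G$ to $H'$ factors through $S$.
Applied to $(x,y) \mapsto \varphi(xy)\varphi(y)^{-1}\varphi(x)^{-1}$,
this shows that $\varphi$ is a homomorphism. Applied to the quotient
of two morphisms of extensions, it gives uniqueness.
\end{proof}

Conversely, if (i) holds for $V = \cO(H)$ over every affine open
subscheme of $S$, then $G$ is acyclic. This follows from
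(\ref{eqn:assoc}) and \cite[I.4.7]{Jantzen}.

\subsection{Supports of bundles and of extensions}
\label{subsec:supports}

Let $\cP$ be the Poincar\'e bundle on $A \times B$, and set
\[ \cF(N) := \rR \, {\rm pr}_{A*}({\rm pr}_B^* N \otimes \cP^{-1}). \]
By Mukai's theorem, $\cF$ is an equivalence between the derived
categories of complexes with quasi-coherent cohomology on $B$ and
on $A$. Its inverse is an integral transform whose kernel is a shifted
line bundle (see \cite[Thm.~1.1]{Mu87}; a non-noetherian base is
handled locally by base change). So $\cF$ and $\cF^{-1}$ have finite
amplitude, commute with derived base change, and preserve perfect
complexes. Over a noetherian base they also preserve bounded complexes
with coherent cohomology. We have $\cF(\cO_0) = \cO_A$ and, for $S$
affine,
\begin{equation}\label{eqn:fiber}
\rL 0^* \cF(N) = \rR\Gamma(B,N).
\end{equation}
Over a field, $\cF$ identifies the sheaves of finite length with the
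homogeneous vector bundles (see \cite[Ex.~3.2]{Mu81}).

\begin{lemma}\label{lem:hom}
The following conditions on a vector bundle $E$ over $A$ are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $E$ is homogeneous.
\item[{\rm (ii)}] $\cF^{-1}(E)$ is a sheaf of finite presentation,
flat over $S$, whose support is finite over $S$.
\item[{\rm (iii)}] For every $S$-scheme $T$ and $a \in A(T)$, the
bundle $E_T$ is isomorphic to its translate by $a$, Zariski-locally
on $T$.
\end{enumerate}
The support of $\cF^{-1}(E)$ is then admissible.
\end{lemma}

\begin{proof}
Let $N := \cF^{-1}(E)$, and assume (i). Then $N$ is perfect, and its
derived restriction to each fiber is a sheaf of finite length.
Locally on $B$, it is therefore a bounded complex of vector bundles in
degrees $\leq 0$, exact in negative degrees on every fiber.
Applying \cite[IV.11.3.7]{EGA} to the successive differentials, we see
that this complex is exact in negative degrees, with $S$-flat cokernel.
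The support is closed with finite fibers, whence (ii).

The translate of $E_T$ by $a$ is $\cF(N_T \otimes \cP_a^{-1})$, and
a line bundle on a finite $T$-scheme is trivial locally on $T$.
So (ii) implies (iii), which implies (i). The last assertion follows
from Lemma \ref{lem:supp}.
\end{proof}

Suppose that $S$ is affine and $\Psi \subset B$ is ind-finite.
A quasi-coherent sheaf on $B$ is \emph{$\Psi$-torsion} if it is a union
of quasi-coherent $\cO_Z$-modules with $Z \in \cZ(\Psi)$. These sheaves
are stable under subquotients and direct limits. They have no higher
cohomology, and $\Gamma(B,-)$ is exact and faithful on them.
If $S$ is noetherian, they are just the sheaves with support in $\Psi$.

\begin{proposition}\label{prop:support}
Assume that $S$ is locally noetherian, and let $G$ be any affine
extension of $A$. Then $N := \cF^{-1}(f_* \cO_G)$ is a sheaf, flat over
$S$. Its support $\Psi$ is admissible, and $\Psi_s = \Supp N_s$ for
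all $s \in S$.
\end{proposition}

\begin{proof}
Consider first the case of a field. The functor $\cF^{-1}\cL$ takes
finite-dimensional $H$-modules to sheaves of finite length. Passing to
direct limits, it is an exact functor from all $H$-modules to sheaves
supported at closed points. Every finite-dimensional module embeds in
a sum of copies of $\cO(H)$. So its image has support in $\Supp N$.

Now let $S = \Spec R$, with $R$ noetherian. Let $\Psi' \subset B$ be
the union of the supports attached in this way to the extensions $G_s$,
for $s \in S$. It satisfies (A1). Let $V$ be an $H$-module of finite
type over $R$. Then $N_V := \cF^{-1}\cL(V)$ is a bounded complex with
coherent cohomology. Since $G$, $H$ and $A$ are flat over $R$, the
cohomology sheaves of $\cL(V) \otimes^{\rL}_R k(s)$ are associated
with the finite-dimensional $H_s$-modules $\Tor_i^R(V,k(s))$.
By the case of a field, the cohomology sheaves of
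$N_V \otimes^{\rL}_R k(s)$ thus have support in $\Psi'_s$.
By Nakayama's lemma, the support of $N_V$ lies in $\Psi'$.
Being closed, it is finite over $S$.

The $H$-module $\cO(H)$ is the filtered union of its submodules $V$
of finite type (see \cite[\S 1.5]{Serre}). So the cohomology sheaves
of $N$ are direct limits of those of the $N_V$. They are therefore
$B^{\fin}$-torsion, with support in $\Psi'$. The same holds for
$N \otimes^{\rL}_R Q$, where $Q$ is any $R$-module. By
(\ref{eqn:assoc}), (\ref{eqn:fiber}) and the projection formula,
\[ \rR\Gamma(B, N \otimes^{\rL}_R Q) = \cO(H) \otimes_R Q \]
is concentrated in degree $0$. Hence so is $N \otimes^{\rL}_R Q$.
Thus $N$ is a sheaf, flat over $R$, and
$N_s = \cF^{-1}(f_{s*} \cO_{G_s})$ has support $\Psi'_s$. It follows that
$\Psi' \subset \Supp N \subset \Psi'$, and Lemma \ref{lem:supp} applies.
\end{proof}

We call $\Psi$ the \emph{support} of the extension $G$. Its formation
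commutes with base change between locally noetherian schemes.

\subsection{The extension dual to a coflat subgroup}
\label{subsec:dual}

For $a \in A(T)$ and $b \in B(T)$, let $\cP_{a,b}$ be the corresponding
line bundle on $T$. Recall that $\cP$ is a biextension: there are
mutually compatible isomorphisms
\[ \cP_{a,b} \otimes \cP_{a,b'} \simeq \cP_{a,b+b'}, \qquad
\cP_{a,b} \otimes \cP_{a',b} \simeq \cP_{a+a',b}, \]
each associative and commutative.

Let $\Psi \subset B$ be a subgroup. Define $G_{\Psi}(T)$ as the set of
pairs $(a,\sigma)$ of the following kind. The point $a$ lies in $A(T)$.
The rule $\sigma$ assigns to each $T$-scheme $T'$ and each
$b \in \Psi(T')$ a section $\sigma(b)$ of $\cP_{a,b}$, functorially
in $T'$, with
\[ \sigma(0) = 1, \qquad \sigma(b+b') = \sigma(b) \otimes \sigma(b'). \]
These sections vanish nowhere, as $\Psi$ is a group. So the formula
$(a,\sigma) + (a',\sigma') = (a+a', \sigma \otimes \sigma')$
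makes $G_{\Psi}$ a commutative group functor. It is a Zariski sheaf,
and its formation commutes with base change. The kernel of the
projection $f : G_{\Psi} \to A$ is the Cartier dual
$\underline{\Hom}(\Psi,\bG_m)$.

\begin{proposition}\label{prop:dual}
Let $\Psi \subset B$ be a coflat subgroup.
\begin{enumerate}
\item[{\rm (i)}] $G_{\Psi}$ is an affine extension of $A$.
If $S = \Spec R$, then $f_* \cO_{G_{\Psi}} = \cF(\cM_{\Psi})$, where
$\cM_{\Psi}$ is the direct limit of the $\cO_Z$-modules
$\Hom_R(\cO(Z),R)$, for $Z \in \cZ(\Psi)$.
\item[{\rm (ii)}] If $S$ is affine and $N$ is $\Psi$-torsion, then
$f^* \cF(N) \simeq q^* \Gamma(B,N)$.
\item[{\rm (iii)}] If $S$ is locally noetherian, then $G_{\Psi}$ is
acyclic, with support $\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S = \Spec R$.

(i) For an $R$-module $Q$, let $\cM(Q)$ be the $\Psi$-torsion sheaf
defined by $\varinjlim \Hom_R(\cO(Z),Q)$. The functor $\cM$ is exact
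by coflatness, and commutes with direct sums. Hence
$\cM(Q) = \cM_{\Psi} \otimes_R Q$. In particular, $\cM_{\Psi}$
commutes with base change. For a line bundle $L$ on $B$, the functor
\[ \rE_L(Q) := \varinjlim_Z \Hom_R(\Gamma(Z,L),Q)
= \Gamma(B, \cM(Q) \otimes L^{-1}) \]
is also exact and commutes with direct sums. Thus
$\rE_L(Q) = C_L \otimes_R Q$, where $C_L := \rE_L(R)$ is flat.
It is faithfully flat, because the transition maps are injective
and the zero section belongs to $\cZ(\Psi)$.

Let $R'$ be an $R$-algebra. By Yoneda's lemma, the natural
transformations $\rE_L \to R' \otimes_R -$ are the elements of
$\varprojlim \Gamma(Z_{R'},L)$, that is, the sections $\sigma$ of $L$
over the functor $\Psi_{R'}$. They are also the linear maps
$C_L \to R'$. The resulting bijection takes $\sigma$ to the map
$u \mapsto u(\sigma)$. Since the modules $\Gamma(Z,L)$ are finitely
presented, we also have
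\[ \varinjlim_{Z,Z'} \Hom_R(\Gamma(Z,L) \otimes_R \Gamma(Z',L), Q)
= \rE_L(\rE_L(Q)) = C_L \otimes_R C_L \otimes_R Q. \]
So, in the same way, a section of $L \boxtimes L$ over
$\Psi_{R'} \times \Psi_{R'}$ is determined by the values that the forms
$u \otimes v$ take on it, for $u,v \in C_L$.

Now take $L = \cP_a$, where $a \in A(R)$. For $Z,Z' \in \cZ(\Psi)$,
addition maps $Z \times Z'$ into some $Z'' \in \cZ(\Psi)$. The
biextension structure then gives a map
\[ \Gamma(Z'',L) \longrightarrow \Gamma(Z,L) \otimes_R \Gamma(Z',L). \]
For linear forms $u$, $v$ on the two factors, let $uv$ be the
composition of this map with $u \otimes v$. This makes $C_L$
a commutative $R$-algebra, whose unit is evaluation at $0$.
By the preceding paragraph, $u \mapsto u(\sigma)$ is an algebra
homomorphism if and only if $(a,\sigma) \in G_{\Psi}(R')$.
So the fiber of $f$ at $a$ is represented by $\Spec C_L$.

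Apply this after base change to an affine open subscheme $U \subset A$,
with $a$ the tautological point. We find that $f^{-1}(U)$ is affine
and faithfully flat over $U$, with coordinate ring
$\Gamma(U \times B, {\rm pr}_B^* \cM_{\Psi} \otimes \cP^{-1})$.
This proves (i).

(ii) The universal $\sigma$ trivializes the pullback of $\cP$ to
$G_{\Psi} \times Z$, compatibly for all $Z \in \cZ(\Psi)$.
The assertion follows by base change for $\cO_Z$-modules, and then
by taking direct limits.

(iii) The restriction of $\cM_{\Psi}$ to $B_s$ is $\cM_{\Psi_s}$,
whose support is $\Psi_s$. So $G_{\Psi}$ has support $\Psi$.
By (\ref{eqn:duality}) and coflatness, the local cohomology complex
$\rR\underline{\Gamma}_{\Psi}(\omega)[g]$ has a single nonzero cohomology
sheaf, namely $\cM_{\Psi}$ in degree $0$. As $\cO_0$ has support in
$\Psi$, we obtain
\begin{align*}
\rR\Gamma(G_{\Psi},\cO)
&\simeq \RHom_A(\cF(\cO_0),\cF(\cM_{\Psi}))
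\simeq \RHom_B(\cO_0,\cM_{\Psi}) \\
&\simeq \RHom_B(\cO_0,\omega[g]) \simeq R.
\end{align*}
Evaluation at the neutral element is a surjection from this free module
of rank one to $R$, hence an isomorphism. Its inverse is the unit map,
so $G_{\Psi}$ is acyclic.
\end{proof}

\section{Universal extensions and homogeneous bundles}
\label{sec:univ}

\subsection{The equivalence and the extension groups}
\label{subsec:main}

We define a subset $\Phi \subset B$ as follows. If $S$ is locally
noetherian, $\Phi$ is the union of all admissible subsets.

For other $S$, call a subset of $B$ \emph{finitely defined} if, over
every affine open $\Spec R \subset S$, it is the preimage of an
admissible subset in a model of $B_R$ over a finitely generated subring
of $R$. Let $\Phi$ be the union of all finitely defined subsets.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian scheme over an arbitrary scheme $S$. Then $\Phi$
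is a coflat subgroup. The commutative affine extension
$G_A := G_{\Phi}$, its kernel $H_A$, and the associated sheaf functor
$\cL_A$ have the following properties.
\begin{enumerate}
\item[{\rm (i)}] $G_A$ is acyclic.
\item[{\rm (ii)}] $\cL_A : H_A\tmod \to \HVec_A$ is an equivalence of
tensor categories, preserving and reflecting exact sequences.
A quasi-inverse is given by restriction to the zero section.
\item[{\rm (iii)}] For all $V \in H_A\tmod$, all $H_A$-modules $W$ and
all $i \geq 0$, the natural map
\[ \Ext^i_{H_A}(V,W) \longrightarrow \Ext^i_A(\cL_A(V),\cL_A(W)) \]
is an isomorphism.
\item[{\rm (iv)}] Let $G'$ be an affine extension of $A$. If $S$ is
locally noetherian, or if $G'$ is of finite presentation over $S$,
then there is a unique morphism of extensions $G_A \to G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $S$ is locally noetherian, then $\Phi$ is the largest admissible
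subset. By Lemma \ref{lem:sat}, it is a saturated subgroup.
So it is coflat by Theorem \ref{thm:coflat}, and (i) follows from
Proposition \ref{prop:dual} (iii).

In the other case, note that any two models of $B_R$ become isomorphic
over a larger finitely generated subring. So finite unions of finitely
defined subsets are finitely defined. If $\Psi$ is finitely defined,
then so is $\langle \Psi \rangle$, by Lemma \ref{lem:sat}. Thus $\Phi$
is the filtered union of these subgroups $\langle \Psi \rangle$.
Over an affine open subscheme of $S$, each of them is the pullback of
a saturated admissible subgroup over a noetherian ring. Hence it is
coflat, and $G_{\langle \Psi \rangle}$ is acyclic. It follows that
$\Phi$ is a coflat subgroup. By Proposition \ref{prop:dual} (i), the
algebra $f_* \cO_{G_{\Phi}}$ is the direct limit of the algebras
$f_* \cO_{G_{\langle \Psi \rangle}}$. This gives (i), since higher direct
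images along $A \to S$ commute with filtered direct limits.

(ii) The functor $\cL_A$ is fully faithful by Lemma \ref{lem:acyclic}
(ii). Let $E \in \HVec_A$ and $N := \cF^{-1}(E)$. By Lemma
\ref{lem:hom}, $\Supp N$ is admissible. It is also finitely defined.
Indeed, over an affine base, $N$ descends to a flat coherent sheaf
over a finitely generated subring, with support finite over that ring
(see \cite[IV.8.5.2, IV.8.10.5, IV.11.2.6]{EGA}), and Lemma
\ref{lem:supp} applies to this sheaf. So $\Supp N \subset \Phi$ in both
cases. As $N$ is killed by its zeroth Fitting ideal, it is
$\Phi$-torsion over each affine open subscheme of $S$. By Proposition
\ref{prop:dual} (ii), $G_A$ trivializes $E$. Hence
$E \simeq \cL_A(V)$ for some $H_A$-module $V$, and $V \simeq 0^*E$ is
locally free of finite rank. The assertion on exact sequences follows
from the faithful flatness of $f$ and $q$.

(iii) Apply Lemma \ref{lem:acyclic} (i) to $V^{\vee} \otimes W$.

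(iv) Let $N := \cF^{-1}(f'_* \cO_{G'})$. If $S$ is locally noetherian,
then $N$ is a sheaf with support in $\Phi$, by Proposition
\ref{prop:support}. Otherwise, over each affine open subscheme, $G'$
descends to an affine extension over a finitely generated subring.
By Proposition \ref{prop:support} for that extension, $N$ is a sheaf,
and the subset $\bigcup_s \Supp N_s$ is finitely defined. Moreover, $N$
is locally the pullback of a sheaf which is torsion for a model of this
subset. In both cases $N$ is $\Phi$-torsion over affine open subschemes.
We conclude by Proposition \ref{prop:dual} (ii) and Lemma
\ref{lem:acyclic} (iii).
\end{proof}

\begin{remark}
For $S$ locally noetherian, (iv) characterizes $G_A$ up to unique
isomorphism; we call it the \emph{universal extension}. Over a field,
it is therefore the extension of \cite[Thm.~2.4]{Brion}. For a base which
is not locally noetherian, we do not know whether there is an extension
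that is universal among all affine extensions.
\end{remark}

\subsection{Classification of acyclic extensions}
\label{subsec:class}

The next result shows that coflatness is also necessary for the
comparison of cohomology in Lemma \ref{lem:acyclic} (i).

\begin{theorem}\label{thm:class}
Assume that $S$ is locally noetherian. Then $\Psi \mapsto G_{\Psi}$ is
a bijection from the coflat subgroups of $B$ to the isomorphism classes
of acyclic extensions of $A$. Its inverse takes an extension to its
support.
\end{theorem}

\begin{proof}
Let $G$ be acyclic with support $\Psi$, and let
$N := \cF^{-1}(f_* \cO_G)$. In view of Proposition \ref{prop:dual} (iii),
it suffices to show that $\Psi$ is a coflat subgroup and that
$G \simeq G_{\Psi}$.

Suppose first that the base is an algebraically closed field $K$.
The functor $\cF^{-1}\cL$ is exact and fully faithful. So it takes a simple
$H$-module to a sheaf of finite length with only scalar endomorphisms,
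that is, to some $\cO_b$ with $b \in B(K)$. Thus the simple modules are
characters, and $\Psi(K)$ is the set of points obtained from them.
This set is a subgroup. For $b \in \Psi(K)$, the line bundle
$f^* \cP_b$ is trivial, where $\cP_b := \cP \vert_{A \times \{b\}}$.
Hence evaluation at the neutral element gives an isomorphism
\begin{equation}\label{eqn:eval}
\RHom_B(\cO_b,N) = \rR\Gamma(G, f^* \cP_b)
\stackrel{\simeq}{\longrightarrow} K.
\end{equation}

In general, this shows that $\Psi$ is a subgroup. Over an affine open
$\Spec R$, the counit $\rR\Gamma(B,N) = \cO(H) \to R$ corresponds by
duality to a morphism $u : N \to \omega[g]$. For a perfect complex $P$
on $B$, the map $\RHom_B(P,u)$ is identified with the map
\[ \RHom_B(P,N) \longrightarrow \RHom_R(\rR\Gamma(B,P),R) \]
induced by $\rR\Gamma$ and the counit. We claim that it is an
isomorphism when $P$ has support in $\Psi$. It commutes with derived base
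change, and a complex over a noetherian ring vanishes if all its derived
fibers do (see \cite[Lem.~2.12]{Neeman}). So we may assume that $R = K$
and, by d\'evissage, that $P = \cO_b$. The claim is then
(\ref{eqn:eval}).

The complexes with cohomology supported in a given closed subset are
generated by a perfect complex with support in that subset (see
\cite[Thm.~6.8]{Rouquier}). By the claim, $u$ therefore induces an
isomorphism $N \simeq \rR\underline{\Gamma}_{\Psi}(\omega)[g]$.
As $N$ is flat and $\Psi$-torsion, (\ref{eqn:local}) gives
$\rE^i_{\Psi}(Q) = \rH^i(B, N \otimes_R Q) = 0$ for all $i > 0$.
So $\Psi$ is coflat, and $N \simeq \cM_{\Psi}$.

Thus the direct images on $A$ of $\cO_G$ and $\cO_{G_{\Psi}}$ are
isomorphic as modules, locally on $S$. By (\ref{eqn:assoc}), both are
trivialized by $G$ and by $G_{\Psi}$. Lemma \ref{lem:acyclic} (iii) gives
morphisms of extensions in both directions, and these are mutually
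inverse by uniqueness.
\end{proof}

Over a field, the acyclic extensions thus correspond to the
Galois-stable subgroups of the group of points of $B$ over an algebraic
closure. By contrast, the subgroup of Example \ref{ex:planes} is not
the support of an acyclic extension.

\subsection{Base change}
\label{subsec:base}

Let $T \to S$ be a morphism of locally noetherian schemes. Then
$(G_A)_T = G_{\Phi_T}$ is acyclic, with support $\Phi_T$. So it is the
universal extension of $A_T$ if and only if $\Phi_T$ is the largest
admissible subset of $B_T$.

\begin{proposition}\label{prop:base}
Assume that $S$ is locally noetherian.
\begin{enumerate}
\item[{\rm (i)}] If $S$ is quasi-projective over a noetherian ring, then
$\Phi = B^{\fin}$. The formation of $G_A$ then commutes with finite base
change, and in particular with restriction to closed fibers.
\item[{\rm (ii)}] If $\dim S \leq 1$, then every fiber of $G_A$ is the
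universal extension of the corresponding fiber of $A$.
If $\dim S \geq 2$, then no affine extension of $A$ has this property.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Z \subset B$ be a closed subscheme, finite over $S$. The triple
$(S,B,Z)$ descends to a triple $(S_0,B_0,Z_0)$ of the same kind, with
$S_0$ quasi-projective over $\bZ$. The normalization of
$(S_0)_{\rm red}$ is finite and surjective over $S_0$, and $B_0$ becomes
projective over it. So $B_0^{\fin}$ is admissible by Proposition
\ref{prop:frame} (i). Its preimage in $B$ is admissible and contains $Z$.
Hence $B^{\fin} \subset \Phi$; the opposite inclusion always holds.

(ii) Let $\Psi$ be the set of all points of $B$ that are closed in their
fibers. If $\Psi$ is admissible, then $\Phi = \Psi$ and all fibers of
$G_A$ are universal. Conversely, an extension with universal fibers has
support $\Psi$, which is then admissible by Proposition
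\ref{prop:support}.

If $\dim S \leq 1$, then $\Psi = B^{\fin}$ over every affine open
subscheme, by the dimension inequality \cite[IV.5.6.5]{EGA}.
So $\Psi$ is admissible by (i).

If $\dim S \geq 2$, some local ring of $S$ has a quotient domain $R$ of
dimension at least $2$. The closed fiber of the blow-up of its maximal
ideal has positive dimension. So $R$ is dominated by a valuation ring of
its fraction field, with transcendental residue extension. Extend this
ring to a test ring $V$ in an algebraic closure $K$ of that fraction
field. Then $\Psi(K) = B(K)$ and $\Psi(k) \neq B(k)$. But
$\spe : B(K) \to B(k)$ is surjective, since $V$ is henselian and $B$ is
smooth. So (A2) fails.
\end{proof}

\begin{remark}
For a field extension $k'/k$, the above criterion shows that the
formation of $G_A$ commutes with base change exactly when $k'/k$ is
algebraic. Proposition 2.5 of the arXiv version of \cite{Brion},
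which we have not used, should be read with this restriction.
\end{remark}

\end{document}
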